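\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newenvironment{pf}[1][Proof]{\noindent\emph{#1.} }{\hfill$\square$\medskip}

\begin{document}

\title{Onset of Synchronization in Strongly Weighted Complex Networks:\\ an Exact Solution by Invasion Percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the onset of synchronization of phase oscillators on sparse weighted networks with strength-normalized coupling. Earlier simulations indicated two trends. For weight-degree correlated (WDC) weights $(k_ik_j)^\alpha$, the critical coupling $\varepsilon_c$ falls monotonically with $\alpha$. For uncorrelated (WDU) weights with density $\propto c^{-\beta}$ on $[1,C]$, it peaks near $\beta=1.5$. We solve the nonlinear model on an arbitrary network in the limit of widely spread weights: each oscillator locks to a link selected by a stopped invasion percolation. For WDU networks with $\beta-1$ of order $1/\ln C$, this gives $\varepsilon_c=[1+p_c(C^{\beta-1}-1)]^{1/(\beta-1)}C^{o(1)}$, where $p_c$ is the bond percolation threshold. It also proves that the peak exists, grows almost linearly in $C$, and moves to $\beta=1$. On Erd\H{o}s-R\'enyi networks of size $N$, with $C\to\infty$ taken first, the peak lies at $\beta_c=1+[2/3+o(1)]\ln N/\ln C$. For WDC weights on Barab\'asi-Albert networks, we prove that the enhancement does not continue: the critical coupling measured over a fixed time window diverges with $\alpha$.
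\end{abstract}

\maketitle

\textbf{The link strengths of a real network often span several orders of magnitude. Simulations show that this spread can shift the onset of synchronization considerably, in a direction that depends on whether the strong links sit at the hubs. Mean-field theory predicts no shift at all when every node receives the same total input. Here we approach the problem from the limit of strong disorder, where it can be solved rigorously. A few heavy links act as pacemakers, and a greedy search determines which one each oscillator follows. The onset of synchronization becomes a percolation transition. Heavy links can thus divide the network whether or not they are correlated with the degrees.}

\section{Introduction}

Li, Wang, Fan, Di and Lai \cite{Li} simulated the Kuramoto model on scale-free and small-world networks under two weighting schemes. With weight-degree correlated (WDC) weights $c_{ij}=(k_ik_j)^\alpha$, the critical coupling $\varepsilon_c$ decreased with $\alpha$. They attributed this to a gradient tree spanning the network from its largest hub, and concluded that the enhancement is monotonic. With weight-degree uncorrelated (WDU) power-law weights, $\varepsilon_c$ had a maximum at an exponent $\beta_c\approx1.5$, with no qualitative dependence on the weight cutoff. They left open the problem of predicting the onset.

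The standard theories do not settle this problem. Mean-field theory \cite{ROH} and its rigorous counterpart for dense networks \cite{CM} express the onset through the largest eigenvalue of the coupling matrix. For normalized coupling that eigenvalue is $1$, so the prediction is $\sqrt{8/\pi}$ for all weights (see also Ref.~\cite{Peron}). On sparse networks the transition has been located numerically \cite{JKO}. The analytical results of Refs.~\cite{ZMK,Korniss} on weighted networks concern linear dynamics around the synchronous state.

The work closest to ours in method is the strong-disorder renormalization group of Kogan \emph{et al.} and Lee \emph{et al.} \cite{RG}. It is an approximate scheme for oscillator chains, tested against simulations. We take from it the idea of merging strongly coupled oscillators in order of their relaxation rates. We prove that such a merging is asymptotically exact for the present model, on any network, and identify its outcome with an invasion percolation \cite{WW}. Reductions to percolation under strong disorder are familiar from hopping conduction, spin glasses and optimal paths \cite{SD}.

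The solution yields a formula for the WDU onset, a proof of the reversal on both network types of Ref.~\cite{Li}, and the position and height of the peak on Erd\H{o}s-R\'enyi (ER) networks. A separate argument disproves monotonic enhancement on Barab\'asi-Albert (BA) networks.

Section~\ref{model} defines the model. Section~\ref{onset} solves it under strong disorder. Section~\ref{corr} treats the two weighting schemes and compares their mechanisms. Section~\ref{disc} discusses the scope of the results.

\section{The model}\label{model}

On a network of $N$ nodes with symmetric weights $c_{ij}$, the phases obey
\begin{equation}
\dot\phi_i=\omega_i+\frac{\varepsilon}{s_i}\sum_j c_{ij}\sin(\phi_j-\phi_i),\qquad s_i=\sum_jc_{ij}.\label{kur}
\end{equation}
The $\omega_i$ are independent standard Gaussians, and isolated nodes rotate freely. With $Z=N^{-1}\sum_je^{\ii\phi_j}$, we measure coherence by
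\begin{equation}
Q_T=\E\,\frac1T\int_0^T|Z(t)|^2\,dt ,
\end{equation}
where $\E$ averages over all randomness. For $T=\infty$ we take the upper limit of the time average. If $R$ is the corresponding average of $|Z|$, as in Ref.~\cite{Li}, then $Q_T^2\le R^2\le Q_T$, so the two vanish together. A \emph{random start} means independent uniform initial phases, as in Ref.~\cite{Li}. An \emph{in-phase start} means equal initial phases.

In the WDU scheme the weights are independent, with density $\propto c^{-\beta}$ on $[1,C]$. We write
\begin{equation}
c_e=C^{x_e},\qquad \varepsilon=C^{\kappa},\qquad \beta=1+\frac{b}{\ln C},
\end{equation}
with $\kappa>0$, and call $x_e$ the \emph{height} of the link $e$. Its law does not depend on $C$:
\begin{equation}
F(x)=\Prob(x_e>x)=\frac{e^{-bx}-e^{-b}}{1-e^{-b}},\qquad 0\le x\le1 .
\end{equation}
Formulas at $b=0$ are understood by continuity. Almost surely the heights are \emph{generic}, meaning that $0$, $\kappa$ and the differences $x_e-x_f$ with $e\ne f$ are all distinct.

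A family of networks is \emph{sparse} if the degree of a random node is uniformly integrable. In such a family, if a set contains a small expected fraction of the nodes, so does its neighborhood of any fixed radius. ER, small-world and BA networks of fixed mean degree are sparse. For BA networks we use the formulation of Ref.~\cite{MPS}, with $m\ge2$ links per new node and with loops and repeated links erased. The abbreviation w.h.p.\ means with probability tending to one.

\section{Onset of synchronization under strong weight disorder}\label{onset}

For a node set $A$, let $h(A)$ be the greatest height of a link touching $A$. The \emph{exit link} of $A$ is the highest link with exactly one end in $A$. Its height is $z(A)$, with $z(A)=-\infty$ if there is no such link. The \emph{depth} of $A$ is $d(A)=h(A)-z(A)$.

Start from $\{i\}$, and keep adding the outer end of the exit link as long as the depth is below $\kappa$. Call the final set $V_i$. The \emph{leader} $a(i)$ is the highest link touching $V_i$. Both of its ends lie in $V_i$, and it is the highest link at each end, so distinct leaders share no node. Let $\Omega_a$ be the mean of the two frequencies at the ends of $a$. An isolated node is its own leader.

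\begin{theorem}\label{exact}
Fix any network, $\kappa>0$, generic heights and $0<T\le\infty$. Let $n_a$ be the number of nodes with leader $a$. From a random start,
\begin{equation}
\lim_{C\to\infty}Q_T=\sum_a\left(\frac{n_a}{N}\right)^2 .
\end{equation}
\end{theorem}

After averaging over heights and networks, the limit is
\begin{equation}
Y_N(\kappa,b)=\Prob[a(i)=a(j)],
\end{equation}
where $i$ and $j$ are independent random nodes. The proof needs one geometric and one dynamical lemma.

\begin{lemma}\label{geom}
Let $A\subset V_i$ be nonempty. If $d(A)<\kappa$, its exit link ends in $V_i$. If $d(A)>\kappa$, it contains both ends of $a(i)$. Consequently, $V_i$ and $V_j$ intersect if and only if $a(i)=a(j)$.
\end{lemma}

\begin{pf}
List $V=V_i$ in order of invasion as $v_0,\dots,v_n$. For $s<n$ put
\[
\ell_s=\min_{s\le r<n}z(\{v_0,\dots,v_r\}).
\]
The invasion leaves a cluster of links of height $\ge\ell_s$ only after exhausting it, and then by a lower link. Hence $v_s$ is joined to $v_n$, within $V$, by a path of links of height $\ge\ell_s$. Since the invasion did not stop earlier, $\ell_s>h(\{v_s\})-\kappa$. Every link from $v_s$ to the outside of $V$ is lower than $\ell_s$, since it was never chosen.

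If $v_n\notin A$, these paths show that $z(A)\ge\ell_s$ for all $v_s\in A$. Then $d(A)<\kappa$ and the exit link ends in $V$.

Suppose $v_n\in A$. The paths from the ends of $a(i)$ to $v_n$ lie above $h(V)-\kappa$, which exceeds $z(V)$. If $A$ misses one of these ends, then $z(A)>h(V)-\kappa$, with the same two conclusions. If $A$ contains both, then $h(A)=h(V)$, and $d(A)<\kappa$ again forces $z(A)>z(V)$.

Finally, the invasion from any $v\in V_i$ stays in $V_i$ and stops at a set containing $a(i)$. Thus $a(v)=a(i)$, which gives the last claim.
\end{pf}

Put $S_A=\sum_{u\in A}s_u$. Let $\psi_A$ and $\bar\omega_A$ be the averages over $A$, with weights $s_u$, of the real-valued phases and of the frequencies. Internal forces cancel, so Eq.~(\ref{kur}) gives exactly
\begin{equation}
\dot\psi_A=\bar\omega_A+\frac{\varepsilon}{S_A}\sum_{u\in A,\,v\notin A}c_{uv}\sin(\phi_v-\phi_u).\label{group}
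\end{equation}

\begin{lemma}\label{lock}
Let $V=V_i$ and $C\to\infty$. For every solution, $\dot\psi_V=\Omega_{a(i)}+o(1)$ at all times. Apart from a set of length $o(1)$, the half-line $t\ge0$ consists of at most $M=M(|V|)$ intervals, on each of which all phase differences in $V$ stay within $o(1)$ of constant multiples of $\pi$.

The errors are uniform in the solution and in the rest of the network. They depend only on the number of links touching $V$, a bound on $|\omega_u|$ in $V$, and a lower bound $\gamma$ on the gaps in the genericity condition for those links.
\end{lemma}

\begin{pf}
In Eq.~(\ref{group}) the exit link has coefficient
\[
K_A=\varepsilon C^{z(A)}/S_A\asymp C^{\kappa-d(A)},
\]
and the other links contribute $O(K_AC^{-\gamma})$. For $A=V$ we have $K_V\to0$, and the two ends of the leader each carry a fraction $1/2+o(1)$ of $S_V$. This proves the first claim.

Now partition $V$ into singletons. While two or more groups remain, choose a group $A$ of least depth, breaking ties in favor of the highest exit link. By Lemma~\ref{geom}, at most one group is deeper than $\kappa$. So $d(A)<\kappa$, and the exit link $uv$ of $A$ leads to another group $B$. Merge the two.

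Singletons have depth zero. Each joins either a larger group or a singleton with the same exit link; we call the latter pair a \emph{dimer}. By induction, each larger group contains both ends of its highest link. The larger groups therefore have positive and distinct depths. In particular, $d(B)\ge d(A)+\gamma$ except when a dimer is formed. Put $K=K_A$, or $K=K_A+K_B$ for a dimer. Then $1/K=O(C^{-\gamma})$.

Choose $\eta\to0$ with $\eta\ge C^{-\gamma/2}$. Call a group \emph{rigid} on an interval if its phase differences stay within $O(\eta)$ of constant multiples of $\pi$. Where $A$ and $B$ are both rigid, we have $\phi_u-\phi_v=y+O(\eta)$ with $y=\psi_A-\psi_B+\mathrm{const}$. Equation~(\ref{group}) becomes
\begin{equation}
\dot y=-K[\sin y+\zeta(t)],\qquad |\zeta(t)|\le D\eta,\label{adler}
\end{equation}
for a constant $D\ge1$.

Outside the strips $|\sin y|\le2D\eta$, the variable $y$ moves toward the nearest multiple of $2\pi$ at speed at least $KD\eta$. It never leaves a strip around an even multiple of $\pi$, and it leaves a strip around an odd multiple at most once. It spends time $O(1/K\eta)=o(1)$ outside the strips. Thus, up to this time, the interval splits into at most two intervals on which $A\cup B$ is rigid. Induction over the $|V|-1$ mergers completes the proof.
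\end{pf}

If $a(i)\ne a(j)$, then $\nu=\Omega_{a(i)}-\Omega_{a(j)}$ is a nondegenerate Gaussian. Let $M$ bound the number of intervals for both nodes. On each of at most $2M$ intervals, $\phi_i-\phi_j=\chi+o(1)$ with $\dot\chi=\nu+o(1)$. Since $|\int\dot\chi e^{\ii\chi}dt|\le2$, every solution satisfies
\begin{equation}
\left|\frac1T\int_0^Te^{\ii(\phi_i-\phi_j)}dt\right|\le\frac{4M}{|\nu|T}+o(1)\left(1+\frac1{|\nu|}\right),\qquad T\ge1.\label{osc}
\end{equation}

\begin{pf}[Proof of Theorem~\ref{exact}]
We must show that odd multiples of $\pi$ are avoided. In the time $\tau=\varepsilon t$, Eq.~(\ref{kur}) converges to $d\phi_u/d\tau=\sin(\phi_{f(u)}-\phi_u)$, where the highest link at $u$ leads to $f(u)$.

In this limiting system, a dimer with link $e$ almost surely converges to the midpoint $\theta_e$ of the shorter arc between its initial phases. The $\theta_e$ are independent and uniform. If $u$ is not in a dimer and $\phi_{f(u)}\to\theta$, then $\phi_u$ tends to $\theta$ or $\theta+\pi$. The latter happens for at most one initial value, because two solutions near $\theta+\pi$ repel each other.

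Let $\tau_0\to\infty$ and $\eta\to0$ sufficiently slowly. Then w.h.p., at time $\tau_0/\varepsilon=o(1)$, each node is within $\eta$ of the angle of the dimer to which $f$ leads it. Start the induction of Lemma~\ref{lock} at this time. After enlarging $D$, every merger of a singleton begins in an even strip. The resulting groups are therefore \emph{aligned} forever, meaning rigid with even multiples of $\pi$. Each is at the angle $\theta_e+o(1)$ of its highest link $e$.

Assume that this description holds when we come to a later merger of $A$ with $B$. Their angles are independent and uniform, so w.h.p.\ $y$ starts outside the odd strips. It reaches an even strip in time $O(1/K\eta)$. Every group other than $A$ is deeper by at least $\gamma$, and so moves by $O(C^{-\gamma}/\eta)=o(1)$ during this time. Thus $A$ adopts the angle of $B$. Also $h(B)>h(A)$, because $d(B)>d(A)$ and $z(B)\ge z(A)$. The description is therefore preserved.

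Hence w.h.p.\ each $V_i$ is aligned from a time $o(1)$ onward. Pairs with a common leader contribute $1+o(1)$ to $N^2|Z|^2$ at all later times. On bounded time intervals,
\[
\phi_i(t)=\theta_{a(i)}+\Omega_{a(i)}t+o(1)\pmod{2\pi},
\]
so the other pairs contribute $o(1)$ in expectation. For $T=\infty$ the same follows from Eq.~(\ref{osc}).
\end{pf}

Two further estimates allow $N$ to grow independently of $C$. The first concerns incoherence.

\begin{lemma}\label{unif}
For a sparse WDU family at fixed $\kappa$ and $b$, let $\rho=\lim_{n\to\infty}\limsup_N\Prob(|V_i|>n)$. Then $\limsup_NY_N\le2\rho$. Moreover, $\limsup Q_T\le2\rho$ as $N,C,T\to\infty$ in any manner, including $T=\infty$, for arbitrary initial phases.
\end{lemma}

\begin{pf}
Suppose $|V_i|,|V_j|\le n$. By sparsity, w.h.p.\ $i$ and $j$ are more than $2n$ apart, so their leaders differ. The number of links within distance $n$ of either node is bounded in probability. The same then holds for $1/\gamma$, the relevant frequencies, and $1/|\nu|$. Apply Eq.~(\ref{osc}) and let $n\to\infty$.
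\end{pf}

The second concerns coherence. Let $\Delta_e\in[0,\pi]$ be the phase distance across the link $e$, and put $E=\varepsilon\sum_ec_e(1-\cos\Delta_e)$. Then
\[
\dot E=\sum_is_i(\omega_i-\dot\phi_i)\dot\phi_i\le\frac14\sum_is_i\omega_i^2 .
\]
From an in-phase start, therefore,
\begin{equation}
\E\sum_ec_e[1-\cos\Delta_e(t)]\le\frac{t}{2\varepsilon}\,\E\sum_ec_e.\label{energy}
\end{equation}
BA networks are w.h.p.\ expanders \cite{MPS}, so their Laplacian gap exceeds a constant $\lambda>0$. This gives $\lambda N(1-|Z|^2)\le2\sum_e(1-\cos\Delta_e)$. Separating the links lighter than any chosen $c_0$, we obtain for BA networks
\begin{equation}
1-Q_T\le\frac{4m}{\lambda}\left[\Prob(c<c_0)+\frac{T\,\E c}{\varepsilon c_0}\right]+o(1),\label{coh}
\end{equation}
where the last term depends only on $N$.

\section{The role of weight-degree correlation}\label{corr}

\subsection{WDC-type networks}

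Take $c_{ij}=(k_ik_j)^\alpha$ on a BA network. As in Ref.~\cite{Li}, fix a finite window and a coherence level $0<r<1$, and set $\varepsilon_c(\alpha)=\inf\{\varepsilon\ge0:Q_T>r^2\}$.

\begin{theorem}\label{wdc}
There are positive constants $q_0,q_1,\alpha_0,T_0,N_0$, depending only on $m$ and $r$, such that for $N\ge N_0$,
\begin{equation}
\varepsilon_c(\alpha)\ge q_0\,\alpha/T\qquad(\alpha\ge\alpha_0).
\end{equation}
This holds for a random start with any $T>0$, and for an in-phase start with $T\ge T_0$. For the latter, $\varepsilon_c(0)\le q_1T$.
\end{theorem}

The critical coupling therefore eventually exceeds any finite value that it takes at moderate $\alpha$. As $\alpha\to\infty$, each node responds only to its neighbors of maximal degree. Let $H_i$ be the set reached from $i$ by repeatedly stepping to such neighbors, following all ties. We show that this search typically ends close to where it starts.

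\begin{lemma}\label{trap}
For a random node of a BA network, $|H_i|$ is bounded in probability as $N\to\infty$.
\end{lemma}

Carmi \emph{et al.} \cite{Carmi} studied a related ascent on uncorrelated scale-free networks, and found many small basins when the degree exponent is large. Their search stops at the first local maximum of the degree. Ours continues through such maxima and branches at ties.

We use the local limit of the BA network, the P\'olya-point tree \cite{BBCS}. Integrating out its Gamma variables gives the following description. Each node has a position $\xi\in(0,1)$ and $m$ older neighbors, so $m$ or $m-1$ of its children are older than itself. Given its position and its numbers of older and younger children, the children are independent. Older children are uniform on $(0,\xi)$, and younger ones on $(\xi,1)$. The degree of a child at $\xi'$ is the number of trials, with success probability $\xi'$, needed for $m+1$ successes (older child) or $m$ successes (younger child).

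Integration over $\xi'$ gives the degree laws
\begin{equation}
P_{\rm old}(j)=\frac{(m+1)I_\xi(m+2,j-m)}{\xi\,j(j+1)},\qquad
P_{\rm young}(j)=\frac{m[1-I_\xi(m+1,j-m+1)]}{(1-\xi)\,j(j+1)},\label{deg}
\end{equation}
for $j\ge m+1$ and $j\ge m$ respectively. Here $I_\xi$ is the regularized incomplete beta function, which increases with its second argument. The probability of degree at least $j$ is at most $(m+1)/(\xi j)$ for an older child. For a younger child it is at most $m/j$, its value at $\xi=0$.

\medskip
\begin{pf}[Proof of Lemma~\ref{trap}]
It suffices to show that $H$ is almost surely finite for the root of the tree. Call a child \emph{admissible} if its degree is maximal among the neighbors of its parent. An infinite $H$ contains an infinite ray of admissible children, whose degrees satisfy $k_{n+1}\ge k_{n-1}$. The even and odd subsequences each become constant or diverge. In each of the three resulting cases, we bound the expected number of continuations by a constant below one, uniformly in the starting node. This excludes such a ray from every node.

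(i) \emph{The degrees alternate between $k$ and $k'$.} Consider a node of degree $k$. By Eq.~(\ref{deg}), $P_{\rm old}(k')\le P_{\rm old}(>k')/k'$. The expected number of admissible older children of degree $k'$ is thus at most $1/k'$ times the probability that exactly one older child exceeds $k'$. There are at most $k-m$ younger children, and $P_{\rm young}(k')\le1/(k'-m+1)$ because $P_{\rm young}$ decreases. The expected number of continuations is at most
\[
\frac1{k'}+\frac{k-m}{k'-m+1}<\frac{k-m+1}{k'-m+1}.
\]
The product of the bounds for two successive steps is below one.

(ii) \emph{The degrees alternate between $k$ and values above a large $k_*$.} A node of degree $k$ has at most $k$ children $w$. Those with $\xi_w\ge1/2$ have exponentially decaying degree tails, so their expected number of two-step continuations vanishes as $k_*\to\infty$. If $\xi_w<1/2$, each younger child of $w$ has degree above $k$ with probability at least some $\sigma_k>0$. The expected number of admissible children of $w$ of degree $k$ is then at most $k_w(1-\sigma_k)^{k_w-m-1}$, which also vanishes.

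(iii) \emph{All degrees exceed $k_*$.} Call a node \emph{early} if $\xi<\delta$, where $\delta<1/4$. From a node of degree $k$, the second step must reach degree at least $k$. The expected number of two-step continuations through a non-early child $w$ is therefore at most
\[
k\cdot\sup_{\xi_w\ge\delta}\E[k_w\mathbf 1_{k_w\ge k_*}\mid\xi_w]\cdot\frac{m+1}{\delta k}=:\epsilon_* ,
\]
and $\epsilon_*\to0$ as $k_*\to\infty$.

At an early position, $\Prob(\text{degree}\ge j)\le\Prob(\text{degree}>j)/(1-\delta)$. At most one child can strictly exceed all the other neighbors. Hence the expected number of early admissible children is at most $(1-\delta)^{-1}$ times the probability that one exists. Iterating, the expected number of paths of three early admissible steps is at most $(1-\delta)^{-3}-\sigma$. Here $\sigma$ is any lower bound on the probability that some such path of length $0$, $1$ or $2$ cannot be extended.

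We claim that $\sigma>0$ can be chosen to depend only on $m$. Let the starting node be at $\xi$. With probability at least $2^{-m}$, all its children lie above $\xi/2$. If $\xi>1/2$, none is then early, and we are done. If $\xi\le1/2$, a given older child has degree at least $16(m+1)/\xi$ with conditional probability at least
\[
(1-\xi)^{16(m+1)/\xi}\ge4^{-16(m+1)}.
\]
Choose an early admissible child $w$, if there is one. It satisfies $k_w\xi_w\ge8(m+1)$.

With probability at least $16^{-m}$, all children of $w$ lie above $\xi_w/2$ and have degree below $k_w$. Indeed, each older child meets both conditions with probability at least $1/4$, by Markov's inequality. The younger ones all do so with probability at least $(1-m/k_w)^{k_w}\ge4^{-m}$.

Choose an early admissible child $w'$ of $w$, if there is one. It has $k_{w'}<k_w$ and $\xi_{w'}\ge\xi_w/2$. An older child above $\xi_w/4$ still has mean degree at most $k_w/2$. So, again with probability at least $16^{-m}$, all children of $w'$ have degree below $k_w$. None of them is then admissible, which proves the claim.

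Cut the ray into blocks. A block consists either of three early steps, or of at most two early steps followed by a non-early step and one further step. The expected number of blocks from any node is at most
\[
(1-\delta)^{-3}-\sigma+3(1-\delta)^{-2}\epsilon_* .
\]
This is below one if we first take $\delta$ small and then $k_*$ large.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{wdc}]
By Lemma~\ref{trap} and sparsity, there is an $n$ with the following property for large $N$. With probability at least $1-r^2/4$, the sets $H_i$ and $H_j$ are disjoint, and their sizes and degrees are at most $n$.

A node of $H_i$ then receives a fraction at most $\mu=ne^{-\alpha/n}$ of its input from non-maximal neighbors. Compare Eq.~(\ref{kur}) on $H_i$ with the closed system obtained at $\alpha=\infty$, from the same initial phases. The largest phase discrepancy $X$ satisfies $\dot X\le2\varepsilon(X+\mu)$. For $\varepsilon T\le\alpha/4n$ this gives $X\le ne^{-\alpha/2n}$.

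Given the network, the closed systems on $H_i$ and $H_j$ are independent. In each, the mean frequency only adds a rigid rotation. That mean is Gaussian with variance at least $1/n$, and it is independent of the frequency differences. Hence $|\E e^{\ii\phi_i(t)}|\le e^{-t^2/2n}$ in the closed system, and
\[
Q_T\le r^2/4+2ne^{-\alpha/2n}+\sqrt n/T .
\]
For a random start the last term is absent, since the phases of a closed system remain uniformly distributed. This proves the lower bound, with $q_0=1/4n$. The bound at $\alpha=0$ is Eq.~(\ref{coh}) with $c=c_0=1$.
\end{pf}

\subsection{WDU-type networks}

We say that a family has bond percolation threshold $p_c$ if the following holds when links are kept with probability $p$. For $p<p_c$, the cluster size of a random node is bounded in probability. For $p>p_c$, two random nodes are connected with probability bounded away from zero.

\begin{theorem}\label{perc}
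For a sparse family with threshold $p_c<1$, and any fixed $b$, the onset occurs at
\begin{equation}
\kappa_c(b)=\frac1b\ln\left[1+p_c(e^b-1)\right].\label{kc}
\end{equation}
Precisely, $\liminf_NY_N>0$ for $\kappa>\kappa_c$. For $0<\kappa<\kappa_c$, we have $Y_N\to0$, and $Q_T\to0$ for arbitrary initial phases as $N,C,T\to\infty$ in any manner.
\end{theorem}

In the original variables, Eq.~(\ref{kc}) reads
\begin{equation}
\varepsilon_c=\left[1+p_c\,(C^{\beta-1}-1)\right]^{1/(\beta-1)}C^{o(1)}.\label{ec}
\end{equation}
This is the largest weight divided by the weight at which the heavier links begin to percolate.

Three properties of the invasion will be used repeatedly.
\begin{itemize}
\item[(a)] Heights can be revealed when links are first touched. The probability of reaching $n$ nodes without touching a link higher than $x$ is thus at most $[1-F(x)]^{n-1}$.
\item[(b)] Once such a link is touched, at a node $v$, only links higher than $x-\kappa$ are invaded. All later nodes lie in the cluster of those links that contains $v$.
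\item[(c)] An invasion that enters a cluster of links higher than $1-\kappa$ cannot stop before exhausting it.
\end{itemize}

\begin{pf}[Proof of Theorem~\ref{perc}]
Equation~(\ref{kc}) solves $F(1-\kappa_c)=p_c$. For $\kappa>\kappa_c$, the links higher than $1-\kappa$ percolate. By (c) and Lemma~\ref{geom}, nodes connected by these links share a leader.

For $\kappa<\kappa_c$, choose $x<1$ with $F(x-\kappa)<p_c$. By (a) and (b), with probability close to one, $V_i$ consists of at most $n$ nodes and part of a subcritical cluster within distance $n$ of $i$. The nodes in very large subcritical clusters form a small fraction of the network. By sparsity, so does their neighborhood of radius $n$. Thus $\rho=0$, and Lemma~\ref{unif} applies.
\end{pf}

On ER networks of mean degree $\bar k>1$, where $p_c=1/\bar k$, the ordered side can also be controlled for any order of the limits. Let $\kappa>\kappa_c$, and choose $\delta>0$ with $F(1-\kappa+2\delta)>p_c$. From an in-phase start, and for $t\le C^\delta$, Eq.~(\ref{energy}) gives $\E\sum_e\Delta_e=o(N)$ over the links higher than $1-\kappa+2\delta$.

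A random diameter of the phase circle separates two nodes with probability equal to their phase distance divided by $\pi$. It therefore cuts $o(N)$ of these links. In the giant component of a supercritical ER graph, w.h.p.\ every cut with $o(N)$ links has $o(N)$ nodes on one side \cite{LM}. So the mean phase distance within the giant cluster of these links tends to zero. Above $\kappa_c$, a macroscopic group stays in phase for a time that grows as a power of $C$.

We next prove the reversal. Small-world networks have $p_c>0$ \cite{MN}. BA networks have $p_c=0$ \cite{BR}, so some order is present at every $\kappa>0$, but it can fall below any fixed level.

\begin{theorem}\label{rev}
Consider BA networks, or connected sparse networks with $p_c>0$. Fix $0<\kappa<1$ and $r>0$.
\begin{itemize}
\item[(i)] For each sufficiently large $b$, $\limsup_NY_N<r^2$. Also $\limsup Q_T<r^2$ for arbitrary initial phases, as $N,C,T\to\infty$ in any manner.
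\item[(ii)] For each $N$, $Y_N\to1$ as $b\to\pm\infty$.
\item[(iii)] On BA networks, from an in-phase start, $Q_T\to1$ for each fixed $\beta<1$ or $\beta>2-\kappa$, as $N,C\to\infty$ in any manner with $T=C^{o(1)}$.
\end{itemize}
\end{theorem}

At the coupling $C^\kappa$, coherence is thus lost and then regained as $\beta$ increases. For $\kappa>1/2$, a BA network started in phase stays coherent at $\beta=1.5$ but not at $\beta=1+b/\ln C$. The least favorable exponent therefore moves toward $1$ as the cutoff grows.

\medskip
\begin{pf}
For (ii), w.h.p.\ all heights lie within $\kappa$ of each other, so $V_i$ is the whole network. For (iii), use Eq.~(\ref{coh}). If $\beta<1$, take $c_0=C^{1-\kappa/2}$. If $\beta>2-\kappa$, take $c_0=1$ and use $\E c=C^{\max(2-\beta,0)+o(1)}$. When $p_c>0$, part (i) follows from the proof of Theorem~\ref{perc}, because $\kappa_c(b)\to1$.

For BA networks, Lemma~\ref{unif} reduces (i) to showing that the invasion on the P\'olya-point tree is w.h.p.\ finite as $b\to\infty$. Put $x=(1+\kappa)/2$, $p=F(x-\kappa)$ and $n=\lceil F(x)^{-2}\rceil$. Both $1/p$ and $n$ grow exponentially in $b$. Call the links higher than $x-\kappa$ open.

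A node at $\xi$ has a mean density of children at most $(m+1)/\xi$ on $(0,1)$. Let $\xi_0=\exp[-1/(2p(m+1))]$, and follow its open descendants while their positions exceed $\xi_0$. The expected sum of inverse positions in generation $g$ is at most $2^{-g}/\xi$. These descendants are therefore finite in number. Together with the starting node, they have on average at most $2p(m+1)\xi_0/\xi$ open children below $\xi_0$. For large $b$, an infinite open subtree thus has probability at most $\xi_0/\xi$.

Run the invasion until it stops or first touches a link higher than $x$. W.h.p.\ this happens within the first $n$ revealed links. Then at most $n+1$ nodes have been invaded, and all but the last have degree at most $n+1$. We apply three conditional bounds at each of these steps:
\begin{itemize}
\item A new node at $\xi$ has degree at most $n+1$ with probability at most $(n+1)\xi$.
\item It has a child below $n^{-2}\xi$ with probability at most $mn^{-2}$.
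\item It has more than $n^2/\xi$ children with probability at most $(m+1)n^{-2}$.
\end{itemize}
By union bounds, w.h.p.\ all invaded nodes but the last lie above $n^{-3}$, and the last lies above $n^{-5}$. There are then $O(n^7)$ uninvaded children, all above $n^{-7}$, and their subtrees are unexplored. By (b), the invasion is infinite with probability at most $o(1)+O(n^{14}\xi_0)$, which tends to zero.
\end{pf}

On ER networks we can locate the peak. Let $\Theta$ be the limiting fraction of nodes in the giant component. Fix $0<r<\Theta$, and define the onset exponent at size $N$ by
\[
\kappa_N(b)=\inf\{\kappa>0:Y_N(\kappa,b)>r^2\}.
\]

\begin{theorem}\label{peak}
On ER networks with $\bar k>1$, as $N\to\infty$ and $b\to\infty$,
\begin{equation}
\kappa_N(b)=\begin{cases}
1-[\ln\bar k+o(1)]/b, & \limsup b/\ln N<2/3,\\[2pt]
[2/3+o(1)]\ln N/b, & \liminf b/\ln N>2/3.
\end{cases}\label{branches}
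\end{equation}
The supremum of $\kappa_N$ over all real $b$ is $1-[3/2+o(1)]\ln\bar k/\ln N$. Every $b$ that attains it to within $o(1/\ln N)$ satisfies $b/\ln N\to2/3$. The peak therefore lies at
\begin{equation}
\beta_c=1+\left[\frac23+o(1)\right]\frac{\ln N}{\ln C}.\label{bc}
\end{equation}
\end{theorem}

\begin{pf}
Give every pair of nodes an independent uniform mark $U$. Let the links be the pairs with $U<\bar k/N$, with heights defined by $F(x_e)=NU/\bar k$. Then $V_i$ is an initial segment of the unstopped invasion that always takes the smallest available mark.

\emph{Step 1.} We show that the first $n$ nodes of the unstopped invasions from $i$ and $j$ w.h.p.\ overlap if $n\gg N^{2/3}$, and are w.h.p.\ disjoint if $n\ll N^{2/3}$. This is a two-point form of the transition found for multi-source invasion by Addario-Berry and Barrett \cite{AB}.

Condition on the critical clusters $G_1,G_2,\dots$ formed by the marks below $1/N$, in decreasing order of size. By Aldous' theorem \cite{Aldous}, the sequence $N^{-2/3}|G_l|$ converges in distribution in $\ell^2$ to a positive sequence with infinite sum. Hence, in probability, $|G_1|\asymp N^{2/3}$ and $\sum_l|G_l|^2=O(N^{4/3})$. For $n\ll N^{2/3}$, the clusters larger than $n$ contain $\gg N^{2/3}$ nodes in total.

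An invasion exhausts these clusters one at a time. After each, the next node is uniform among the unvisited nodes, by symmetry. So $G_l$ precedes $G_1$ with probability at most $|G_l|/|G_1|$. Both invasions therefore cover $G_1$ within $O(N^{2/3})$ steps in probability, which proves the overlap.

For disjointness, let $W$ be the union of the first $J=\lceil\delta N^{1/3}\rceil$ clusters visited from $i$. Any $J$ clusters hold $o(N)$ nodes, so the conditional mean of $|W|$ is $O(\delta N^{2/3})$. W.h.p.\ one of these clusters is larger than $n$, and the same holds for $j$.

Growing $W$ only conditions the marks between $W$ and its complement to exceed certain values. Raising these marks can only delay the entry of the second invasion into $W$. With unconditioned marks, it enters $W$ within its first $J$ clusters with probability $O(J|W|/N)$. This is $O(\delta^2)$ on average, and we let $\delta\to0$.

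\emph{Step 2: upper bounds.} Before exhausting its component, an invasion can stop only if it has touched a link higher than $\kappa$. Each new link has this property with probability $F(\kappa)\le e^{-b\kappa}$.

First take $\kappa=1-(\ln\bar k-\delta)/b$, with small $\delta>0$ and any $b\to\infty$. Then $F(1-\kappa)\to e^\delta/\bar k$. The links higher than $1-\kappa$ have a giant cluster, and the squared sizes of their other clusters sum to $O(N)$ in probability. By the ordering argument of Step 1, the invasion enters this giant cluster after $O(1)$ steps in probability. Since $F(\kappa)\to0$, a node of the giant component w.h.p.\ gets there without stopping. By (c), $Y_N\ge\Theta^2-o(1)$.

Next take $b\kappa=(2/3+2\delta)\ln N$. W.h.p.\ the first $N^{2/3+\delta}$ nodes touch at most $N^{2/3+\delta}\ln N$ links, none higher than $\kappa$. Step 1 and Lemma~\ref{geom} again give $Y_N\ge\Theta^2-o(1)$.

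\emph{Step 3: lower bounds.} If $b\le(2/3-\delta)\ln N$ and $\kappa\le1-(\ln\bar k+2\delta)/b$, take $x=1-\delta/b$. If $b\ge(2/3)\ln N$ and $b\kappa\le(2/3-2\delta)\ln N$, take $bx=(2/3-\delta)\ln N$. In both cases, for large $N$,
\[
F(x)\gg N^{-2/3},\qquad F(x-\kappa)\le e^{-\delta}/\bar k .
\]
Subcritical ER clusters have $O(\ln N)$ nodes w.h.p. Properties (a) and (b) thus give $|V_i|=o(N^{2/3})$ w.h.p., uniformly in $\kappa$. By Step 1, $Y_N\to0$. This proves Eq.~(\ref{branches}).

\emph{Step 4: the maximum.} The first upper bound of Step 2 also covers the case $b/\ln N\to2/3$. For the remaining values of $b$, choose $p<1$ whose giant cluster holds a fraction greater than $r$ of the nodes. By (c), $\kappa_N(b)\le b^{-1}\ln[1+p(e^b-1)]$ for large $N$. This stays away from $1$ when $b$ is bounded above. The claims about the supremum now follow from Eq.~(\ref{branches}), by letting $b/\ln N$ increase to $2/3$.
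\end{pf}

\subsection{Mechanism analysis}

Equation~(\ref{group}) shows that normalization makes a group resist external forcing in proportion to its total strength. One heavy internal link can make this resistance enormous. The group can be entrained only if $\varepsilon$ exceeds the ratio of that weight to its exit weight. Li \emph{et al.} \cite{Li} ascribed poor synchronization to a broken gradient network. The condition $d(A)>\kappa$ specifies which breaks persist at a given coupling.

For large negative $b$ the heights crowd near $1$, and for very large positive $b$ they crowd near $0$. All depths are small in both cases. In between, rare links near the cutoff stand far above the percolation level, and each leads its own group. Their number is of order $Ne^{-b}$. On ER networks they lose control when fewer than about $N^{1/3}$ remain, because two invasions then meet before either finds one. This is the origin of Eq.~(\ref{bc}).

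Correlating the weights with the degrees does not remove such pacemakers from a BA network. Two adjacent nodes that are each other's unique largest neighbor respond almost only to each other at large $\alpha$. Lemma~\ref{trap} shows that a typical node is governed by a small closed group nearby, rather than by the largest hub.

\section{Discussion and Conclusion}\label{disc}

Our results are asymptotic in the disorder. They do not give numerical values of $\varepsilon_c$ at $C=100$ or at $\alpha\le5$, and they are compatible with the data of Ref.~\cite{Li} in those ranges. They show that neither the peak position $1.5$ nor the decrease with $\alpha$ extends to strong disorder.

The order of limits also matters. WDU incoherence below the onset is proved for all initial phases, arbitrarily long windows, and any relation between $N$ and $C$. Synchronization from a random start, or for infinite time, is proved with $C\to\infty$ taken first. Equation~(\ref{bc}) refers to that order and to ER networks. When $N\to\infty$ is taken first, our coherence estimates require an in-phase start and a long but finite time. The WDC bound concerns finite windows, and we do not claim that its linear growth in $\alpha$ is sharp.

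To conclude, under strong weight disorder the normalized Kuramoto model reduces exactly to a stopped invasion percolation. The WDU onset then depends on the topology only through $p_c$, by Eq.~(\ref{ec}), and the reversal with $\beta$ follows from the same reduction. On BA networks a reversal also occurs for correlated weights, because a sufficiently strong correlation creates competing local pacemakers.

\end{document}
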